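\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\vcal}{\mathcal{V}}
\newcommand{\lhs}{\mathcal{L}_{HS}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Navier--Stokes equations with L\'evy noise]{Navier--Stokes equations with L\'evy noise in unbounded domains: a short existence proof}
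\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Motyl's theorem that the 2D and 3D Navier--Stokes equations in a possibly unbounded domain, forced by a Wiener process and a compensated Poisson random measure, have a martingale solution. The Galerkin approximations are shown to be tight in a single metric space, that of local $L^2$ convergence. Their limit is taken on a product extension of the original probability space, which keeps the original noise. The proof uses second moments only. It needs no Skorokhod topology, no almost sure representation and no martingale representation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ocal$ be an open subset of $\R^d$, $d=2,3$, bounded or not. This paper concerns the system
\begin{equation}\label{E:intro}
\begin{aligned}
du&=\bigl[\Delta u-(u\cdot\nabla)u+\nabla p+f\bigr]\,dt
+\int_Y F(t,u(t-);y)\,\tilde\eta(dt,dy)+G(t,u)\,dW,\\
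\operatorname{div}u&=0,\qquad u|_{\partial\ocal}=0,\qquad u(0)=u_0,
\end{aligned}
\end{equation}
on a time interval $[0,T]$. Here $\tilde\eta$ is a compensated Poisson random measure with marks in a measurable space $Y$, and $W$ is a cylindrical Wiener process. The coefficient $G$ may depend on $\nabla u$.

Motyl \cite[Theorem 5.1]{Motyl13} proved that \eqref{E:intro} has a martingale solution with weakly c\`adl\`ag paths of finite energy. We give a new proof of this result, stated below as Theorem \ref{T:main}. Our hypotheses are somewhat weaker. Only second moments of $F$ are required, any positive coercivity constant is allowed, and $\partial\ocal$ need not be smooth.

The starting point is an observation about the hypotheses of \cite{Motyl13}. Let $X$ be the space of square integrable divergence-free fields on $(0,T)\times\ocal$, with the topology of $L^2$ convergence locally in space. When \eqref{E:intro} is tested against a smooth compactly supported field, the drift and both noise coefficients become continuous functions on $X$. So no other topology is needed, and the proof has three parts.
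\begin{itemize}
\item[(a)] The energy inequality makes the Galerkin approximations $u_n$ tight in $X$. Only increments between deterministic times have to be estimated.
\item[(b)] Along a subsequence, the measures $\p(d\omega)\,\delta_{u_n(\omega)}(dw)$ converge on $\Omega\times X$. The noise is a function of $\omega$, so it does not have to be transported or reconstructed.
\item[(c)] On a compact subset of $X$, the stochastic integrands are uniformly close to elementary ones. The integral of an elementary integrand is a finite sum of continuous functions of $w$ multiplied by random variables on $\Omega$, and such a sum passes to the limit.
\end{itemize}
The limit solves the equation for almost every time, and the equation itself then supplies a weakly c\`adl\`ag version.

Let us compare this with the earlier proofs. In \cite{Motyl13}, and in its abstract version \cite{Motyl14}, tightness is proved in a nonmetrizable intersection of four path spaces, two of them spaces of c\`adl\`ag functions. This involves an auxiliary compactly embedded Hilbert space and the Aldous condition; see \cite{BM} for the Gaussian case. The passage to the limit uses moments of order greater than four and a variant of the Skorokhod theorem in which the noise does not depend on $n$, derived from the one in \cite{BHR}. That variant has since been called into question, see \cite[Section 1]{BKMR} and \cite{OS25}. Brze\'zniak, Kosmala, Motyl and Razafimandimby \cite{BKMR} avoid it for pure jump noise on $\R^d$. They keep the tightness argument of \cite{Motyl13} and add a representation theorem for purely discontinuous martingales. Hausenblas, Panda and Kumar \cite{HPK} treat locally monotone equations with an injective jump coefficient by reconstructing the Poisson measure from the paths. None of these tools is used here.

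The devices we do use have a long history. Step (b) is the method of stable convergence, applied to stochastic differential equations by Jacod and M\'emin \cite{JM} and Pellaumail \cite{Pellaumail}. Jakubowski, Kamenski\u{\i} and Raynaud de Fitte \cite{JKR} applied it to evolution inclusions with Wiener noise, working with continuous paths. Fractional Sobolev seminorms in time were used for stochastic Navier--Stokes equations by Flandoli and G\c{a}tarek \cite{FG}. Step (c) adapts the regularization of integrands in time found in Bensoussan \cite{Bensoussan}, with delayed averages like those in \cite{BHR,HPK}. Treating the Wiener and Poisson integrals as a single integral is also known, see e.g.\ \cite{CG}. A finite-dimensional existence proof in a similarly elementary spirit is given in \cite{OS18}. Our contribution is to show that, in the space $X$, these devices suffice for the whole theorem. Beyond textbook analysis, measure theory and stochastic calculus, everything is proved below.

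Section \ref{S:setting} introduces the spaces, and Section \ref{S:compact} contains the compactness and tightness criteria. The problem is formulated in Section \ref{S:problem}, and the existence theorem is proved in Section \ref{S:existence}. The Appendix proves the lemma on stable convergence.

\section{Functional setting}\label{S:setting}

\subsection{Basic definitions}
Let $\vcal$ be the set of divergence-free fields in $C_c^\infty(\ocal,\R^d)$, and let $H$ and $V$ be its closures in $L^2$ and in $H^1$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the scalar product and norm of $L^2$, so that $\|u\|_V^2=|u|^2+|\nabla u|^2$. The pairing of $V'$ and $V$ is $\langle\cdot,\cdot\rangle$, and $\langle\acal u,v\rangle:=(\nabla u,\nabla v)$.

Take a sequence in $\vcal$ whose span is dense in $V$, and orthonormalize it in $H$. This gives an orthonormal basis $(e_k)_{k\ge1}$ of $H$ which lies in $\vcal$ and has dense span in $V$. Put
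\[
H_n:=\operatorname{span}\{e_1,\dots,e_n\},\qquad P_n\xi:=\sum_{k\le n}\langle\xi,e_k\rangle e_k,\quad \xi\in V'.
\]

\subsection{The form $b$}
Let $b(u,w,v):=\int_\ocal(u\cdot\nabla w)\cdot v\,dx$ and $\langle B(u),v\rangle:=b(u,u,v)$. The embedding $V\subset L^4$ makes $b$ continuous on $V^3$. Integration by parts in $\vcal$ and density give $b(u,w,v)=-b(u,v,w)$. Hence
\begin{equation}\label{E:B}
|B(u)|_{V'}\le c\|u\|_V^2,\qquad \langle B(u),u\rangle=0,\qquad u\in V,
\end{equation}
and
\begin{equation}\label{E:parts}
-\langle\acal u+B(u),v\rangle=(u,\Delta v)+b(u,v,u),\qquad u\in V,\ v\in\vcal.
\end{equation}
The right side of \eqref{E:parts} makes sense for all $u\in H$. It is the sum of a bounded linear form and a bounded quadratic form in the restriction of $u$ to $\operatorname{supp}v$, with respect to the $L^2$ norm.

\subsection{The space $X$}
Fix bounded open sets $\ocal_R\uparrow\ocal$, $R\in\N$. Let $X$ be the set $L^2(0,T;H)$ with the topology given by the seminorms
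\[
p_R(w):=\Bigl(\int_0^T\!\!\int_{\ocal_R}|w(t,x)|^2\,dx\,dt\Bigr)^{1/2},\qquad R\in\N.
\]
This is the topology induced by the space $L^2(0,T;H_{loc})$ of \cite{Motyl13}. It is separable and metrizable.

Suppose a sequence converges in $X$ and is bounded in one of $L^2(0,T;H)$, $L^2(0,T;V)$, $L^\infty(0,T;H)$. Then it converges weakly (or weakly$^*$) in that space to the same limit. So these three norms are lower semicontinuous on $X$, with values in $[0,\infty]$. In particular the closed balls of $L^2(0,T;H)$ are closed in $X$. Therefore $X$ has the same Borel sets as the separable Hilbert space $L^2(0,T;H)$.

\section{Compactness results}\label{S:compact}

\subsection{Deterministic compactness criterion}
For $w\in X$ and $k\ge1$ put
\[
[w]_k:=\int_0^T\!\!\int_0^T\frac{|(w(t)-w(s),e_k)|}{|t-s|^{5/4}}\,ds\,dt.
\]

\begin{lemma}\label{L:compact}
For any positive numbers $r_0,r_1,r_2,\dots$ the set
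\[
\bigl\{w\in X:\ \|w\|_{L^\infty(0,T;H)}+\|w\|_{L^2(0,T;V)}\le r_0,\quad [w]_k\le r_k\ \text{for all }k\ge1\bigr\}
\]
is relatively compact in $X$.
\end{lemma}

\begin{proof}
Let $(w_j)$ be a sequence in this set. We may assume that it converges weakly in $L^2(0,T;V)$ to some $w$, which then satisfies the first bound too.

Fix $k$ and let $z_j=(w_j,e_k)$. Divide $[0,T]$ into intervals of equal length $\theta$, and let $z_j^\theta$ be obtained by averaging $z_j$ over each of them. Then
\[
\|z_j-z_j^\theta\|_{L^1(0,T)}\le\frac1\theta\sum_{I}\int_I\int_I|z_j(t)-z_j(s)|\,ds\,dt\le\theta^{1/4}r_k,
\]
where $I$ runs over the intervals. For fixed $\theta$, the $z_j^\theta$ lie in a bounded subset of a finite-dimensional space. So $(z_j)$ is totally bounded in $L^1(0,T)$, and it converges there to its weak limit $(w,e_k)$. Put $y_j:=w_j-w$. Along a diagonal subsequence, $(y_j(t),e_k)\to0$ for all $k$ and almost all $t$. Since $|y_j(t)|\le2r_0$, it follows that $y_j(t)\to0$ weakly in $H$ for almost all $t$.

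Fix $R$ and $M$. For almost all $t$, the sequence $y_j(t)\ind_{\{\|y_j(t)\|_V\le M\}}$ is bounded in $V$ and weakly null in $H$. Extend it by zero to $\R^d$. By Rellich's theorem ($H^1\subset L^2$ compactly on a ball), it tends to $0$ in $L^2(\ocal_R)$. The set of $t$ with $\|y_j(t)\|_V>M$ has measure at most $4r_0^2/M^2$. Dominated convergence therefore gives
\[
\limsup_{j\to\infty}p_R(y_j)^2\le16r_0^4/M^2 .
\]
Letting $M\to\infty$, we get $w_j\to w$ in $X$.
\end{proof}

\subsection{Tightness criterion}

\begin{corollary}\label{C:tight}
Let $u_n$ be measurable $H$-valued processes with paths in $X$. Suppose that
\begin{itemize}
\item[(a)] the sequence $\|u_n\|_{L^\infty(0,T;H)}+\|u_n\|_{L^2(0,T;V)}$ is bounded in probability;
\item[(b)] $\E|(u_n(t)-u_n(s),e_k)|\le C_k|t-s|^{1/2}$ for all $n,k,s,t$.
\end{itemize}
Then for each $\eps>0$ there is a compact set $K\subset X$ with $\p(u_n\in K)\ge1-\eps$ for all $n$.
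\end{corollary}

\begin{proof}
By (b), $\sup_n\E[u_n]_k<\infty$, because $|t-s|^{-3/4}$ is integrable on $[0,T]^2$. By (a) and Markov's inequality we can choose $r_k$, $k\ge0$, so that for every $n$ the bound involving $r_k$ in Lemma \ref{L:compact} fails for $u_n$ with probability at most $2^{-k-1}\eps$. Let $K$ be the closure of the set in that lemma.
\end{proof}

\section{Stochastic Navier--Stokes equations driven by L\'evy noise}\label{S:problem}

\subsection{The noise and its integrals}
Let $(\Omega,\fcal,\F,\p)$, $\F=(\fcal_t)_{t\ge0}$, satisfy the usual conditions. We make the following assumptions on the noise.
\begin{itemize}
\item[(F.1)] $\eta$ is a time homogeneous Poisson random measure on a measurable space $(Y,\mathcal Y)$, with $\sigma$-finite intensity $\nu$. It is adapted to $\F$, and its increments after time $t$ are independent of $\fcal_t$. We put $\tilde\eta:=\eta-dt\otimes\nu$.
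\item[(G.1)] $W$ is a cylindrical $\F$-Wiener process on a separable Hilbert space $Y_W$.
\end{itemize}
Consider the Hilbert spaces
\[
\K:=Y_W\times L^2(Y,\nu),\qquad \LL:=L^2(0,T;\K)=L^2(0,T;Y_W)\times L^2([0,T]\times Y).
\]
For a predictable integrand $\phi=(\phi',\phi'')$ with $\E\|\phi\|_\LL^2<\infty$, let
\[
I_t(\phi):=\int_0^t(\phi'(s),dW(s))_{Y_W}+\int_0^t\!\!\int_Y\phi''(s,y)\,\tilde\eta(ds,dy).
\]
This is a real c\`adl\`ag martingale, see \cite[Chapter II]{IW}. Its first term is continuous and its second is purely discontinuous, so they are orthogonal and
\begin{equation}\label{E:iso}
\E|I_t(\phi)-I_s(\phi)|^2=\E\int_s^t|\phi(\sigma)|_\K^2\,d\sigma .
\end{equation}
In particular $I(\phi)$ is almost surely continuous at each fixed time. We need two more elementary facts.

\begin{lemma}\label{L:stop}
For $r\in[0,T]$ let $J_r(\phi):=\int_0^rI_t(\phi)\,dt$. Then for every $\delta>0$,
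\[
\E\bigl[1\wedge|J_r(\phi)|\bigr]\le T\delta+\p(\|\phi\|_\LL>\delta).
\]
\end{lemma}

\begin{proof}
Let $\tau:=T\wedge\inf\{t:\int_0^t|\phi|_\K^2\,ds>\delta^2\}$. On $\{\|\phi\|_\LL\le\delta\}$ we have $\tau=T$. By \eqref{E:iso} applied to $\phi\ind_{(0,\tau]}$, $\E|I_{t\wedge\tau}(\phi)|\le\delta$ for all $t$. Integrate in $t$.
\end{proof}

\begin{lemma}\label{L:Pi}
Let $\mathcal C\subset\LL$ be compact and $\delta>0$. There are an integer $m$ and orthonormal vectors $h_1,\dots,h_l\in\K$ such that, with $t_i=iT/m$, the operator
\[
\Pi g:=\sum_{i=1}^{m-1}\sum_{j=1}^{l}\gamma_{ij}(g)\,\ind_{(t_i,t_{i+1}]}\,h_j,
\qquad
\gamma_{ij}(g):=\frac mT\int_{t_{i-1}}^{t_i}(g(s),h_j)_\K\,ds,
\]
satisfies $\|\Pi g-g\|_\LL\le\delta$ for all $g\in\mathcal C$.
\end{lemma}

\begin{proof}
Every operator of this form has norm at most $1$, by the Bessel and Schwarz inequalities. Continuous functions with values in a finite-dimensional subspace of $\K$ are dense in $\LL$. Choose finitely many of them forming a $\delta/3$-net for $\mathcal C$, and let the $h_j$ span their values. By uniform continuity, $\|\Pi g-g\|_\LL\le\delta/3$ on this net when $m$ is large. The triangle inequality finishes the proof.
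\end{proof}

\subsection{Statement of the problem}
Below, $\lhs$ denotes Hilbert--Schmidt operators. For $S\in\lhs(Y_W,V')$ and $v\in V$, the vector $S^*v\in Y_W$ represents the functional $\langle S\,\cdot,v\rangle$.

\medskip\noindent\textbf{Assumptions.} In addition to (F.1) and (G.1) we assume the following, for all $t\in[0,T]$.
\begin{itemize}
\item[(A.1)] $u_0\in H$ and $f\in L^2(0,T;V')$.
\item[(F.2)] $F:[0,T]\times H\times Y\to H$ is measurable, and for $u,u'\in H$
\begin{gather*}
\int_Y|F(t,u;y)-F(t,u';y)|^2\,\nu(dy)\le L|u-u'|^2,\\
\int_Y|F(t,u;y)|^2\,\nu(dy)\le C(1+|u|^2).
\end{gather*}
\item[(F.3)] For $v\in\vcal$, the map sending $w$ to the function $(t,y)\mapsto(F(t,w(t);y),v)$ is continuous from $X$ to $L^2([0,T]\times Y)$.
\item[(G.2)] $G:[0,T]\times V\to\lhs(Y_W,H)$ is Lipschitz in $u\in V$, uniformly in $t$. For some $a\in(0,2]$ and $\lambda,\kappa\in\R$,
\[
2|\nabla u|^2-\|G(t,u)\|_{\lhs(Y_W,H)}^2\ge a|\nabla u|^2-\lambda|u|^2-\kappa,\qquad u\in V.
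\]
\item[(G.3)] $G$ has a continuous extension $[0,T]\times H\to\lhs(Y_W,V')$ satisfying $\|G(t,u)\|^2_{\lhs(Y_W,V')}\le C(1+|u|^2)$. For $v\in\vcal$, the map $w\mapsto G(\cdot,w(\cdot))^*v$ is continuous from $X$ to $L^2(0,T;Y_W)$.
\end{itemize}
These conditions are implied by those with the same labels in \cite[Section 4.2]{Motyl13}. There one also assumes growth bounds on $F$ of orders up to $8+2\gamma$ for some $\gamma>0$, that $F\neq0$ $\nu$-a.e., and that $a>2-2/(3+\gamma)$. In (F.3), \cite{Motyl13} writes $w(t-)$, which as an element of $L^2(0,T;H)$ is $w$ itself.

For $v\in V$ define $\Phi_v:X\to\LL$ by
\[
\Phi_v(w)(t):=\bigl(G(t,w(t))^*v,\ (F(t,w(t);\cdot),v)\bigr).
\]
It is linear in $v$, and
\begin{equation}\label{E:Phi}
|\Phi_v(w)(t)|_\K^2\le C\|v\|_V^2\,(1+|w(t)|^2).
\end{equation}
Conditions (F.3) and (G.3) say that \emph{$\Phi_v$ is continuous for $v\in\vcal$}. When a process $u$ appears in an integral $I_t(\Phi_v(u))$, it is replaced by a predictable process equal to it $dt\otimes\p$-a.e., for instance by $u(s-)$ if $u$ is adapted and weakly c\`adl\`ag. By \eqref{E:iso} the choice does not matter.

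\begin{definition}\label{D:solution}
A \emph{martingale solution} of \eqref{E:intro} consists of a filtered probability space $(\bar\Omega,\bar\fcal,\bar\F,\bar\p)$, noises $\bar\eta,\bar W$ on it as in (F.1) and (G.1), and an adapted $H$-valued process $\bar u$. Almost all paths of $\bar u$ must be weakly c\`adl\`ag in $H$ and belong to $L^2(0,T;V)$. For all $v\in V$ and $t\in[0,T]$, almost surely,
\begin{equation}\label{E:solution}
\begin{aligned}
(\bar u(t),v)={}&(u_0,v)+\int_0^t\langle f(s)-\acal\bar u(s)-B(\bar u(s)),v\rangle\,ds\\
&+\int_0^t\!\!\int_Y(F(s,\bar u(s-);y),v)\,\tilde{\bar\eta}(ds,dy)
+\Bigl\langle\int_0^tG(s,\bar u(s))\,d\bar W(s),v\Bigr\rangle .
\end{aligned}
\end{equation}
\end{definition}

The last line of \eqref{E:solution} is $I_t(\Phi_v(\bar u))$.

\begin{remark}
The definition in \cite{Motyl13} calls $\bar u$ both predictable and weakly c\`adl\`ag. These two properties cannot in general belong to the same version. For example, take $G=0$, $\nu(Y)=1$ and $F\equiv v\in\vcal\setminus\{0\}$. Then \eqref{E:solution} would make a compensated Poisson process a predictable martingale, hence continuous. As usual, and as in the proof in \cite{Motyl13}, predictability refers to $\bar u(t-)$. For the solution constructed below, $\bar u(t-)$ is a predictable modification of $\bar u(t)$, so it too satisfies \eqref{E:solution} almost surely for each $t$.
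\end{remark}

\section{Existence of solutions}\label{S:existence}

\begin{theorem}\label{T:main}
Under assumptions \textup{(A.1)}, \textup{(F.1)--(F.3)} and \textup{(G.1)--(G.3)}, problem \eqref{E:intro} has a martingale solution, and $\bar\E\int_0^T\|\bar u\|_V^2\,dt<\infty$. One can take $\bar\Omega=\Omega\times X$, $\bar\eta(\omega,w)=\eta(\omega)$ and $\bar W(\omega,w)=W(\omega)$.
\end{theorem}

\subsection{Faedo--Galerkin approximation}
Let $\pi_nu:=nu/\max(n,|u|)$ be the projection of $H$ onto the ball of radius $n$. Consider the following equation in $H_n$, with $u_n(0)=P_nu_0$:
\begin{equation}\label{E:Galerkin}
\begin{aligned}
du_n={}&P_n\bigl[f-\acal u_n-B(\pi_nu_n)\bigr]\,dt\\
&+\int_YP_nF(t,u_n(t-);y)\,\tilde\eta(dt,dy)+P_nG(t,u_n)\,dW.
\end{aligned}
\end{equation}
On the finite-dimensional space $H_n$ the coefficients are globally Lipschitz and of linear growth. So Picard iteration gives an adapted c\`adl\`ag solution with $\E\sup_t|u_n(t)|^2<\infty$. By \eqref{E:parts}, for $v=e_k$ with $k\le n$,
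\begin{equation}\label{E:tested}
(u_n(t),v)=(u_0,v)+\int_0^t\bigl[(u_n,\Delta v)+b(\pi_nu_n,v,\pi_nu_n)+\langle f,v\rangle\bigr]ds+I_t(\Phi_v(u_n)).
\end{equation}

\begin{lemma}\label{L:energy}
There is a constant $C$ such that for all $n$ and all $M>0$,
\[
\sup_{t\le T}\E|u_n(t)|^2+\E\int_0^T\|u_n\|_V^2\,dt\le C,\qquad
\p\Bigl(\sup_{t\le T}|u_n(t)|>M\Bigr)\le\frac C{M^2}.
\]
\end{lemma}

\begin{proof}
Since $\pi_nu$ is a positive multiple of $u$, \eqref{E:B} gives $\langle B(\pi_nu),u\rangle=0$. It\^o's formula yields $d|u_n|^2=D_n\,dt+dN_n$, where $N_n$ is a local martingale and
\[
D_n=2\langle f,u_n\rangle-2|\nabla u_n|^2+\|P_nG(t,u_n)\|_{\lhs(Y_W,H)}^2+\int_Y|P_nF(t,u_n;y)|^2\,\nu(dy).
\]
By (G.2), (F.2) and Young's inequality, for some $c>0$ independent of $n$,
\[
D_n\le-\tfrac a2\|u_n\|_V^2+c|u_n|^2+c(1+|f|_{V'}^2).
\]
Put $Z_0:=|u_0|^2+c\int_0^T(1+|f|_{V'}^2)\,ds$. Then
\[
e^{-ct}|u_n(t)|^2+\frac a2\int_0^te^{-cs}\|u_n\|_V^2\,ds\le Z_0+\int_0^te^{-cs}\,dN_n(s)=:Z_n(t).
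\]
Thus $Z_n$ is a nonnegative local martingale, and so a supermartingale. Hence $\E Z_n(t)\le Z_0$ and $\p(\sup_tZ_n(t)>M)\le Z_0/M$, which proves both claims.
\end{proof}

\subsection{Tightness}

\begin{lemma}\label{L:tight}
The laws of the $u_n$ are tight in $X$.
\end{lemma}

\begin{proof}
Condition (a) of Corollary \ref{C:tight} follows from Lemma \ref{L:energy}. Condition (b) is trivial for $k>n$. For $k\le n$, the drift in \eqref{E:tested} is bounded by $C_k(1+|u_n|^2+|f|_{V'})$. So Lemma \ref{L:energy}, \eqref{E:iso} and \eqref{E:Phi} give, for $s<t$,
\[
\E|(u_n(t)-u_n(s),e_k)|\le C_k'\Bigl(t-s+\int_s^t|f|_{V'}\,d\sigma+(t-s)^{1/2}\Bigr)\le C_k''(t-s)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Let $\bar\Omega:=\Omega\times X$ and $u(\omega,w):=w$. We regard random variables on $\Omega$ as random variables on $\bar\Omega$. By Lemma \ref{L:tight} and Lemma \ref{L:stable} of the Appendix, there is a probability $\bar\p$ on $\fcal\otimes\mathcal B(X)$ with first marginal $\p$ such that, along a subsequence,
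\begin{equation}\label{E:stable}
\E[\xi\,g(u_n)]\to\bar\E[\xi\,g(u)],\qquad \xi\in L^1(\p),\ g\in C_b(X).
\end{equation}
In particular $u_n\to u$ in law. The portmanteau theorem, lower semicontinuity of the norms and Lemma \ref{L:energy} give
\begin{equation}\label{E:bounds}
\bar\E\|u\|_{L^2(0,T;V)}^2<\infty,\qquad \|u\|_{L^\infty(0,T;H)}<\infty\quad\bar\p\text{-a.s.}
\end{equation}

\medskip\noindent\textbf{Step 1. The filtration.}
The maps $\rho_tw:=w\ind_{[0,t]}$ are continuous on $X$. Let $\gcal_t:=\fcal_t\otimes\sigma(\rho_t)$. Let $\bar\fcal$ be the completion of $\fcal\otimes\mathcal B(X)$, and let $\bar\fcal_t$ be $\gcal_{t+}$ augmented by the null sets. We claim that
\begin{equation}\label{E:immersion}
\bar\E[\xi\mid\bar\fcal_t]=\E[\xi\mid\fcal_t],\qquad\xi\in L^1(\p).
\end{equation}
Let $A\in\fcal_t$ and $g\in C_b(X)$. Since $\rho_tu_n$ is $\fcal_t$-measurable,
\[
\E\bigl[(\xi-\E[\xi\mid\fcal_t])\,\ind_A\,g(\rho_tu_n)\bigr]=0 .
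\]
By \eqref{E:stable} the same holds with $\bar\E$ and $u$ in place of $\E$ and $u_n$. The monotone class theorem gives $\bar\E[\xi\mid\gcal_t]=\E[\xi\mid\fcal_t]$. Apply this at times decreasing to $t$. Backward martingale convergence and right continuity of $\F$ yield \eqref{E:immersion}.

By \eqref{E:immersion}, a random variable on $\Omega$ that is independent of $\fcal_t$ is independent of $\bar\fcal_t$. So $\eta$ and $W$ satisfy (F.1) and (G.1) on the new space. Integrals of deterministic integrands are the same on both spaces, being $L^2$ limits of the same finite sums.

Finally, the processes $t\mapsto m\int_{(t-1/m)^+}^tu(s)\,ds$ are continuous and adapted. Their limit in $H$ as $m\to\infty$, set to $0$ where it does not exist, is predictable. By Lebesgue's differentiation theorem it is a representative of $u$. Hence, by \eqref{E:Phi} and \eqref{E:bounds}, $I(\Phi_v(u))$ is well defined for $v\in V$.

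\medskip\noindent\textbf{Step 2. Passage to the limit.}
Fix $v=e_k$ and $r\in[0,T]$, and write $\Phi=\Phi_v$, $J=J_r$. The function
\[
\Gamma(w):=\int_0^r\Bigl((w(t)-u_0,v)-\int_0^t\bigl[(w,\Delta v)+b(w,v,w)+\langle f,v\rangle\bigr]ds\Bigr)dt
\]
is continuous on $X$, because $\operatorname{supp}v$ lies in some $\ocal_R$. For $n\ge k$, \eqref{E:tested} gives $\Gamma(u_n)=J(\Phi(u_n))$ on the event $\{\sup_t|u_n(t)|\le n\}$. So, by Lemma \ref{L:energy},
\begin{equation}\label{E:approx}
\E\bigl[1\wedge|\Gamma(u_n)-J(\Phi(u_n))|\bigr]\to0.
\end{equation}
We shall deduce that $\Gamma(u)=J(\Phi(u))$ almost surely.

Let $\delta>0$. Choose a compact $K\subset X$ with $\p(u_n\in K)\ge1-\delta$ for all $n$. Then also $\bar\p(u\in K)\ge1-\delta$, by the portmanteau theorem. Let $\Pi$ be given by Lemma \ref{L:Pi} for the compact set $\Phi(K)$.

The functions $\alpha_{ij}:=\gamma_{ij}\circ\Phi$ are continuous on $X$ and satisfy $\alpha_{ij}=\alpha_{ij}\circ\rho_{t_i}$. Hence $\Pi\Phi(u_n)$ and $\Pi\Phi(u)$ are elementary predictable integrands, and
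\[
J(\Pi\Phi(u_n))=\sum_{i,j}\alpha_{ij}(u_n)\,\xi_{ij},\qquad
J(\Pi\Phi(u))=\sum_{i,j}\alpha_{ij}(u)\,\xi_{ij},
\]
with the same random variables $\xi_{ij}:=J(\ind_{(t_i,t_{i+1}]}h_j)$ on $\Omega$ in both sums. By \eqref{E:stable}, the joint characteristic function of the finitely many variables $\xi_{ij}$, $\alpha_{ij}(u_n)$, $\Gamma(u_n)$ converges to that of $\xi_{ij}$, $\alpha_{ij}(u)$, $\Gamma(u)$. So these vectors converge in law, and
\begin{equation}\label{E:elementary}
\E\bigl[1\wedge|\Gamma(u_n)-J(\Pi\Phi(u_n))|\bigr]\to\bar\E\bigl[1\wedge|\Gamma(u)-J(\Pi\Phi(u))|\bigr].
\end{equation}
On $K$ we have $\|\Pi\Phi-\Phi\|_\LL\le\delta$. By Lemma \ref{L:stop}, applied on each of the two spaces, replacing $\Pi\Phi$ by $\Phi$ changes each expectation in \eqref{E:elementary} by at most $(T+1)\delta$. Together with \eqref{E:approx}, this gives
\[
\bar\E\bigl[1\wedge|\Gamma(u)-J(\Phi(u))|\bigr]\le2(T+1)\delta .
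\]
Since $\delta$ is arbitrary, $\Gamma(u)=J(\Phi(u))$ almost surely.

\medskip\noindent\textbf{Step 3. The weakly c\`adl\`ag version.}
Define adapted c\`adl\`ag processes
\[
S_k(t):=(u_0,e_k)+\int_0^t\langle f-\acal u-B(u),e_k\rangle\,ds+I_t(\Phi_{e_k}(u)).
\]
By Step 2 and \eqref{E:parts}, almost surely $\int_0^r[(u(t),e_k)-S_k(t)]\,dt=0$ for all $k$ and all rational $r\in[0,T]$. So there is an event of full probability on which $(u(t),e_k)=S_k(t)$ for all $k$ and almost all $t$. We may also assume that on this event $\|u\|_{L^\infty(0,T;H)}<\infty$ and every $S_k$ is continuous at $T$. There, for each $N$,
\[
\sum_{k\le N}S_k(t)^2\le\|u\|_{L^\infty(0,T;H)}^2
\]
for almost all $t$. By right continuity, and continuity at $T$, this holds for all $t\in[0,T]$.

Put $\bar u(t):=\sum_kS_k(t)e_k$ on this event, and $\bar u:=0$ elsewhere. The process $\bar u$ is adapted. Its paths are bounded in $H$ and have c\`adl\`ag coordinates, so they are weakly c\`adl\`ag. Almost surely $\bar u(t)=u(t)$ for almost all $t$. Hence $\bar u$ satisfies \eqref{E:bounds} and can replace $u$ in the definition of $S_k$. This is \eqref{E:solution} for $v=e_k$.

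By \eqref{E:B}, \eqref{E:iso}, \eqref{E:Phi} and \eqref{E:bounds}, each term of \eqref{E:solution} is linear in $v$ and continuous in probability with respect to $\|v\|_V$. The span of the $e_k$ is dense in $V$, so \eqref{E:solution} holds for all $v\in V$. Lastly, each $S_k$ is almost surely continuous at any fixed time, so $\bar u(t-)$ is a modification of $\bar u(t)$. \qed

\appendix
\section{Stable convergence}

The next lemma is the known compactness criterion for stable convergence, see \cite{JM,JKR} and the references there. We derive it from two textbook facts. First, a tight sequence of Borel probabilities on a metric space has a weakly convergent subsequence \cite[Theorem 5.1]{Billingsley}. Second, a probability on a product whose second factor is a standard Borel space can be disintegrated with respect to its first marginal \cite[Theorem 6.3]{Kallenberg}.

\begin{lemma}\label{L:stable}
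Let $u_n:\Omega\to X$ be random variables with tight laws. Then there are a subsequence and a probability $\bar\p$ on $\fcal\otimes\mathcal B(X)$, with first marginal $\p$, for which \eqref{E:stable} holds.
\end{lemma}

\begin{proof}
Let $\zeta:=(u_1,u_2,\dots)$. This is a random variable in the separable metrizable space $X^\N$. Its law $\ell$ is tight, since a product of compact sets is compact. So the laws of the pairs $(\zeta,u_n)$ are tight, and along a subsequence they converge weakly to some $\mu$ with first marginal $\ell$. The Borel sets of $X$ are those of a separable Hilbert space, so we can write $\mu(dz,dw)=\ell(dz)\,\mu_z(dw)$. Define
\[
\bar\p(d\omega,dw):=\p(d\omega)\,\mu_{\zeta(\omega)}(dw).
\]
For $\xi=h(\zeta)$ with $h\in C_b(X^\N)$, \eqref{E:stable} follows from the weak convergence to $\mu$. It extends to $h\in L^1(\ell)$, because $C_b(X^\N)$ is dense in $L^1(\ell)$ and $g$ is bounded. For general $\xi\in L^1(\p)$, neither side of \eqref{E:stable} changes when $\xi$ is replaced by $\E[\xi\mid\zeta]$.
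\end{proof}

\end{document}
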